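\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb,enumitem,hyperref}
\usepackage[margin=1.15in]{geometry}
\setlist[enumerate,1]{label={(\arabic*)}}

\newtheorem{thmintro}{Theorem}
\newtheorem{tm}{Theorem}[section]
\newtheorem{pr}[tm]{Proposition}
\newtheorem{lm}[tm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[tm]{Definition}
\newtheorem{hyp}[thmintro]{Hypothesis}
\newtheorem{dfintro}[thmintro]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[tm]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\sGW}{\mathcal{GW}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\mfS}{\mathfrak{S}}
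\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\mass}{mass}

\begin{document}
\pagestyle{plain}

\title{A short proof of the invariance of quadratically enriched counts of rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kass, Levine, Solomon and Wickelgren constructed an invariant count of rational curves on del Pezzo surfaces with values in the Grothendieck--Witt group, over perfect fields of characteristic not $2$ or $3$. We give a short proof of their theorem. The Jacobian of the evaluation map and the product of the masses of the nodes are determinants of two presentations of one module, the coordinate ring of the scheme where the derivative of the universal map vanishes. This orients the evaluation map away from codimension $2$, in characteristic zero and in positive characteristic alike, without classifying the singularities that appear in codimension $1$. The proof also covers previously excluded cases on surfaces of degree $2$ and $3$.
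\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Twelve rational cubics pass through eight general points of the complex projective plane. When the points are real, the number of real curves among the twelve depends on where the points lie. Welschinger~\cite{Wel} proved, in every degree and for real symplectic four-manifolds in general, that the count becomes invariant once each real curve is given a factor $-1$ for every real node with conjugate branches. Cho~\cite{Cho} and Solomon~\cite{Sol} expressed this count as the degree of an oriented evaluation map.

Over a general field $k$, signs are replaced by elements of the Grothendieck--Witt ring $\GW(k)$ of nondegenerate symmetric bilinear forms. Levine~\cite{Lev} introduced a count of this kind and studied its invariance by adapting the wall-crossing arguments of Welschinger and of Itenberg, Kharlamov and Shustin~\cite{IKS}. Kass, Levine, Solomon and Wickelgren~\cite{KLSW} constructed the count as the degree of an evaluation map, which they oriented in the companion paper~\cite{KLSWor}. For computations, see~\cite{BRW} and the references there. Our purpose is to prove the main theorems of~\cite{KLSW} directly, using no result of \cite{KLSW}, \cite{KLSWor} or~\cite{Lev}.

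\subsection{Statement of results}
Let $S$ be a del Pezzo surface over $k$: a smooth, projective, geometrically connected surface with $-K_S$ ample. Let $D\in\Pic(S)$, and put
\[
d_S=K_S\cdot K_S,\qquad d=-K_S\cdot D,\qquad n=d-1 .
\]

\begin{hyp}\label{hyp}
The field $k$ is perfect of characteristic not $2$ or $3$, and $d_S\ge2$, $d\ge1$. The class $D$ is not twice the class of a $(-1)$-curve, and $D\ne -K_S$ if $d_S=2$.
\end{hyp}

This is weaker than the hypotheses of~\cite{KLSW}. These also require $d\ne6$ when $d_S=3$. When $d_S=2$ they require $d\ge7$ and, in positive characteristic, the existence of certain unramified maps.

\subsubsection{Orientation and degree}
The stack $\bar M_{0,n}(S,D)$ of $n$-pointed genus zero stable maps of class $D$ is proper~\cite[Theorem 2.8]{AO} and has an evaluation map to $S^n$. Let $S^n_0\subset S^n$ be the set of tuples of distinct points. Restricting to $S^n_0$ and dividing by the symmetric group gives a proper map
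\[
\ev_\mfS:\bar M_{0,n}(S,D)^0_\mfS\longrightarrow\Sym^n_0S=S^n_0/\mfS_n .
\]
A list $\sigma=(L_1,\ldots,L_r)$ of finite extensions of $k$ of total degree $n$ defines a Galois action on $n$ letters, and hence a twisted evaluation map
\[
\ev_\sigma:\bar M_{0,n}(S,D)_\sigma\longrightarrow(S^n)_\sigma=\prod_{i=1}^r\Res_{L_i/k}S .
\]
Over the open set $(S^n_0)_\sigma$, it is the base change of $\ev_\mfS$ along the finite \'etale map $q_\sigma:(S^n_0)_\sigma\to\Sym^n_0S$.

An \emph{orientation} of a local complete intersection (lci) morphism $f$ is a line bundle $\cL$ with an isomorphism $\omega_f\cong\cL^{\otimes2}$. The degree of an oriented map and the Grothendieck--Witt sheaf $\sGW$ are recalled in Section~\ref{sec:degree}.

\begin{thmintro}\label{thm:deg}
Assume Hypothesis~\ref{hyp}.
\begin{enumerate}
\item\label{it:or} Outside a closed subset of codimension at least $2$ in its target, each of the maps $\ev_\mfS$ and $\ev_\sigma$ is a finite flat lci morphism of schemes with a canonical orientation.
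\item\label{it:sec} The degrees of these maps are sections
\[
\underline N^\mfS_{S,D}\in\sGW\big(\pi_0^{\A^1}(\Sym^n_0S)\big),\qquad
\underline N_{S,D,\sigma}\in\sGW\big(\pi_0^{\A^1}((S^n)_\sigma)\big),
\]
and $q_\sigma^*\underline N^\mfS_{S,D}$ is the restriction of $\underline N_{S,D,\sigma}$ to $(S^n_0)_\sigma$.
\item\label{it:conn} If $S$ is $\A^1$-connected, then $\underline N_{S,D,\sigma}$ comes from a unique $N_{S,D,\sigma}\in\GW(k)$.
\item\label{it:pseudo} The orientations in~\ref{it:or} define pseudo-orientations in the sense of~\cite{KLSW}, and these are the double point pseudo-orientations of that paper.
\end{enumerate}
\end{thmintro}

Theorem~\ref{thm:deg} is proved in Section~\ref{sec:ev}. We allow the source of a finite map to be empty, in which case the degree is zero.

\subsubsection{Enumerative meaning}
Write $\langle a\rangle$ for the form $(x,y)\mapsto axy$. For a finite separable extension $E'/E$, composing forms with the field trace gives the transfer $\Tr_{E'/E}:\GW(E')\to\GW(E)$. We call a curve \emph{nodal} if it is geometrically reduced with at worst ordinary double points.

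\begin{dfintro}[\cite{KLSW}]
Let $p$ be a node of a curve $u$ with field of definition $k(u)$. Its two branches form a quadratic \'etale algebra $k(p)[z]/(z^2-D(p))$. The \emph{mass} of $p$ is
\[
\mass(p)=\langle\Nm_{k(p)/k(u)}D(p)\rangle\in\GW(k(u)).
\]
\end{dfintro}

\begin{thmintro}\label{thm:count}
Assume Hypothesis~\ref{hyp}. There is a dense open subset $U_\sigma\subset(S^n)_\sigma$ with the following property. For every field extension $E/k$ and every $p_*\in U_\sigma(E)$, the rational curves of class $D$ through the points $p_*$ are finite in number, nodal, and defined over separable extensions of $E$, and
\[
\underline N_{S,D,\sigma}(p_*)=\sum_{\substack{u\text{ rational curve}\\ \text{of class }D\text{ through }p_*}}\Tr_{k(u)/E}\prod_{p\text{ node of }u}\mass(p)
\]
in $\GW(E)$. The same holds for $\underline N^\mfS_{S,D}$ on a dense open subset of $\Sym^n_0S$. If $k$ is infinite and $S$ is $k$-rational, then $U_\sigma(k)\neq\emptyset$.
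\end{thmintro}

Theorem~\ref{thm:count} is proved in Section~\ref{sec:enum}. For $\A^1$-connected $S$ and $E=k$, it says that the sum equals $N_{S,D,\sigma}$, so it depends on the general points only through their residue fields. Its rank is the number of curves over $\bar k$. For $k=\mathbb{R}$ its signature is Welschinger's count.

\subsection{Method and earlier work}
Let $W$ be the subscheme of the universal curve where the derivative of the universal map vanishes, and regard $\cO_W$ as a module on the moduli space. Deformation theory gives a square matrix presenting $\cO_W$ whose determinant is the Jacobian of the evaluation map. The scheme of unordered double points gives a second square matrix presenting $\cO_W$, whose determinant is the product of the masses. So the two determinants generate the same ideal. This is Theorem~\ref{tm:different}, and the orientation follows from it at once.

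The earlier proofs known to us proceed by classification. They show that the only degenerations in codimension $1$ are an ordinary cusp, an ordinary tacnode, an ordinary triple point and a splitting into two curves, and they study each separately. In positive characteristic, \cite{KLSW,KLSWor} do this on a lift to characteristic zero, and return by a purity theorem for two-dimensional regular rings. Theorem~\ref{tm:different} holds for arbitrary singularities and needs no smoothness of the moduli space or of the double point scheme. We therefore need neither the classification nor the passage through characteristic zero. A lift appears only in Section~\ref{ssec:pseudo}, to match the definition of a pseudo-orientation, and nothing else depends on it.

Several ideas are borrowed. That cusps account for the critical points of the counting problem goes back to~\cite{Wel}. Orienting the evaluation map by comparing its Jacobian with a double point discriminant is the idea of~\cite{KLSWor}, and the formalism of Section~\ref{sec:degree} follows~\cite{KLSW}. The cohomology computation at reducible curves is as in~\cite[\S1]{Lev}. The Hilbert scheme construction of double points is classical; see \cite{Kle,KLU}. The induction by bend-and-break in Section~\ref{sec:curves} follows Beheshti, Lehmann, Riedl and Tanimoto~\cite{BLRT}, who prove dimension and separability statements in greater generality. We include a complete proof of what we use.

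\subsection{Outline}
Section~\ref{sec:degree} recalls the degree of an oriented map. Section~\ref{sec:curves} bounds the dimension of a family of rational curves and describes the curves attaining the bound. Section~\ref{sec:stable}, which is independent of Section~\ref{sec:curves}, compares the two determinants. Sections~\ref{sec:ev} and~\ref{sec:enum} deduce Theorems~\ref{thm:deg} and~\ref{thm:count}.

\section{Degree}\label{sec:degree}

\subsection{Degree of an oriented map}
We write $\Fitt$ for the zeroth Fitting ideal. If a module is the cokernel of a square matrix, its Fitting ideal is generated by the determinant of that matrix.

Let $f:X\to U$ be a finite flat lci morphism of noetherian schemes. We use the following theorem of Tate and Scheja--Storch (\cite[Appendix]{MR}, \cite[\S\S3--4]{SS}). The $\cO_X$-module $\omega_f=\mathcal{H}om_{\cO_U}(f_*\cO_X,\cO_U)$ is invertible and is canonically the determinant of the cotangent complex of $f$. Under this identification the trace $\tau_f\in\Gamma(X,\omega_f)$ is the Jacobian determinant. In particular, the zero scheme of $\tau_f$ is defined by the \emph{different} $\Fitt(\Omega_{X/U})$.

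The \emph{degree} of $f$ with respect to an orientation $\rho:\omega_f\to\cL^{\otimes2}$ is the symmetric bilinear form
\[
\deg f:f_*\cL\times f_*\cL\to\cO_U,\qquad (a,b)\mapsto\rho^{-1}(ab)(1).
\]
It is nondegenerate because the dual of $f_*\cL$ is $f_*(\cL^{-1}\otimes\omega_f)$, and it commutes with base change. Note that a section $\mu$ of $\cL^{\otimes2}$ has a value $\mu(x)\in k(x)$ at each point $x$, well defined up to nonzero squares.

\begin{lm}\label{lm:degree}
Suppose that $U$ is reduced and that $f$ is \'etale over a dense open subset $U_0$. Let $\mu$ be a section of $\cL^{\otimes2}$ whose zero scheme is defined by $\Fitt(\Omega_{X/U})$. Then there is a unique orientation $\rho:\omega_f\to\cL^{\otimes2}$ with $\rho(\tau_f)=\mu$. For every field $E$ and every $y\in U_0(E)$,
\[
(\deg f)(y)=\sum_{x\in f^{-1}(y)}\Tr_{k(x)/E}\langle\mu(x)\rangle .
\]
\end{lm}

\begin{proof}
By flatness $f^{-1}(U_0)$ is schematically dense in $X$. So $\tau_f$ and $\mu$ define the same effective Cartier divisor, and this gives $\rho$. Over $U_0$ we have $\rho^{-1}(ab)=(ab/\mu)\tau_f$, so the form is $(a,b)\mapsto\Tr(ab/\mu)$. Finally, $\langle1/\mu(x)\rangle=\langle\mu(x)\rangle$.
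\end{proof}

\subsection{The Grothendieck--Witt sheaf}
Let $k$ be perfect of characteristic not $2$. The sheaf $\sGW$ is the Nisnevich sheafification of the Grothendieck--Witt group on smooth $k$-schemes. For smooth $Y$ it has the following properties (\cite{OP}, \cite[Chapters 2 and 3]{Mor}).
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} Restriction from $Y$ to a dense open subset is injective. It is bijective if the complement has codimension at least $2$.
\item\label{G2} Pullback $\sGW(Y)\to\sGW(Y\times\A^1)$ is bijective.
\end{enumerate}
A sheaf of sets satisfying \ref{G2} is $\A^1$-local, so it equals its own $\pi_0^{\A^1}$, and the map $Y\to\pi_0^{\A^1}(Y)$ is an epimorphism \cite[\S2, Proposition 3.19 and Corollary 3.22]{MV}. Hence
\begin{equation}\label{eq:pi0}
\sGW(\pi_0^{\A^1}(Y))=\sGW(Y).
\end{equation}

\begin{lm}\label{lm:constant}
If $S$ is $\A^1$-connected, then $\GW(k)\to\sGW((S^n)_\sigma)$ is bijective.
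\end{lm}

\begin{proof}
Since $S$ is smooth and proper, \cite[Theorem 2]{AM} says that for every finitely generated extension $L/k$ the set $S(L)$ is nonempty, and any two of its points are joined by a chain of maps $\A^1_L\to S$. In particular $(S^n)_\sigma$ has a $k$-point $y_0$, which gives injectivity.

Let $K$ be the function field of $(S^n)_\sigma$. A map from $\Spec K$ or $\A^1_K$ to $(S^n)_\sigma$ is a tuple of such maps to $S$ over the fields $L_i\otimes_kK$. So the generic point is joined to $y_0$ by a chain of affine lines over $K$. This chain extends over a dense open subset of $(S^n)_\sigma$. By \ref{G2}, any section $N$ of $\sGW$ agrees there with the constant $N(y_0)$. By \ref{G1} they agree everywhere.
\end{proof}

\section{Rational curves on del Pezzo surfaces}\label{sec:curves}

In this section $k$ is algebraically closed of characteristic not $2$ or $3$, and $d_S\ge2$.

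\subsection{Definitions}\label{ssec:notation}
Fix an algebraically closed extension $F/k$ of infinite transcendence degree. For $F$-points $a,b,\ldots$ of $k$-schemes locally of finite type, let $t(a,b,\ldots)$ be the transcendence degree over $k$ of the field generated by their coordinates. Thus $t(a)$ is the dimension of the closure of the image of $a$.

We regard an effective divisor $\Gamma$ on $S_F$ as a point of its linear system, which is defined over $k$. Its components and its isolated singular points are algebraic over its field of definition. Adjoining any point of $\Gamma$ raises $t$ by at most $1$.

The \emph{degree} of $\Gamma$ is $e=-K_S\cdot\Gamma$. The Hodge index inequality $d_S\Gamma^2\le e^2$ and adjunction give $p_a(\Gamma)\le1+e(e-2)/4$. So a divisor of degree $1$ is a $(-1)$-curve, and
\begin{equation}\label{eq:genus}
p_a(\Gamma)\le1\ \text{ if }e\le3,\qquad p_a(\Gamma)\le3\ \text{ if }e\le4 .
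\end{equation}
If $(e,p_a(\Gamma))=(2,1)$, the Hodge index inequality is an equality, so $d_S=2$ and $\Gamma\in|-K_S|$.

An integral rational curve is \emph{immersed} if its normalization map $\PP^1\to S$ is unramified. We use two standard results.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} Let $f:\PP^1\to S$ have degree $e$. At $f$, the scheme $\Hom(\PP^1,S)$ has tangent space $H^0(f^*T_S)$ and dimension at least $\chi(f^*T_S)=e+2$. It is lci there if equality holds, and smooth of dimension $e+2$ if $H^1(f^*T_S)=0$ \cite[II.1.7]{Kol}.
\item\label{R2} (Bend-and-break.) A complete positive-dimensional family of divisors on $S$ through two fixed points cannot consist of integral rational curves only \cite[II.5.5]{Kol}.
\end{enumerate}

\subsection{Immersed curves and cuspidal curves}

\begin{lm}\label{lm:immersed}
Let $\Gamma$ be a sum of $c$ distinct immersed rational curves on $S_F$, where $c\in\{1,2\}$, and let $e$ be its degree. Then $t(\Gamma)\le e-c$. Suppose that equality holds.
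\begin{enumerate}
\item If $c=1$, then $\Gamma$ is nodal.
\item If $c=2$ and $(e,p_a(\Gamma))\ne(2,1)$, then no two branches of $\Gamma$ are tangent.
\end{enumerate}
\end{lm}

\begin{proof}
Let $C$ be a disjoint union of $c$ copies of $\PP^1_k$, and let $f:C_F\to S_F$ be the normalization of $\Gamma$. After composing with a generic automorphism of each copy, $t(f)=t(\Gamma)+3c$. On a component of degree $e_i$ the normal bundle sequence is
\begin{equation}\label{eq:normal}
0\to\cO(2)\to f^*T_S\to\cO(e_i-2)\to0 .
\end{equation}
Hence, for a divisor $\xi$ on $C_F$,
\begin{equation}\label{eq:vanish}
H^1(f^*T_S(-\xi))=0\quad\text{if $\deg\xi\le\min(3,e_i-1)$ on each component.}
\end{equation}
Taking $\xi=0$ shows that $H=\Hom(C,S)$ is smooth of dimension $e+2c$ at $f$. So $t(\Gamma)\le e-c$, and equality means that $f$ lies over a generic point of $H$. Assume this, and replace $H$ by a smooth irreducible neighborhood of that point.

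Suppose that the branches at distinct points $p,q\in C_F$ meet with multiplicity $m\ge2$. Call the component containing $p$ the first. Then \eqref{eq:genus} gives the following.
\begin{itemize}
\item If $q$ is on the same component, then $m\le p_a(\Gamma_1)$. So $e_1\ge4$, and $e_1\ge5$ if $m\ge5$.
\item Otherwise we may assume $e_1\ge e_2$, and $m\le\Gamma_1\cdot\Gamma_2\le p_a(\Gamma)+1$. The case $(e,p_a(\Gamma))=(2,1)$ is excluded, so $e_1\ge2$, and $e_1\ge3$ if $m\ge5$.
\end{itemize}
Let $Z\subset H\times C\times C$ be the scheme of triples $(g,a,b)$ with $a\ne b$ and $g(a)=g(b)$. By \eqref{eq:vanish}, the sections of $f^*T_S$ vanishing at $q$ span the fiber at $p$. So $Z$ is smooth of dimension $\dim H$ at the image $z$ of $(f,p,q)$. As $z$ lies over the generic point of $H$, it is a generic point of $Z$, and $\cO_{Z,z}$ is a finite field extension of $k(H)$. Now $m$ is the length at $(p,q)$ of the fiber of $Z$ over $f$, so it is the inseparable degree of this extension. Since the characteristic is not $2$ or $3$, we get $m\ge5$.

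On the first component, twist \eqref{eq:normal} by $-p-2q$ in the first case above and by $-p$ in the second. The subbundle then has no $H^1$, and the quotient has nonnegative degree. So $f^*T_S$ has a section $v$ that vanishes at $p$, vanishes doubly at $q$, and has normal component with a simple zero at $p$. Here we take $v=0$ on any other component. The vector $(v,0,0)$ is tangent to $Z$ at $(f,p,q)$. In local coordinates, the derivative along it of the function $g'(a)\wedge g'(b)$ is $v'(p)\wedge f'(q)$. This is nonzero, because $f'(q)$ is a nonzero multiple of $f'(p)$. But the function vanishes at $z$, so it is zero in the field $\cO_{Z,z}$. This contradiction excludes tangencies.

Finally, let $c=1$ and suppose that three distinct points of $C_F$ have the same image. Then $p_a(\Gamma)\ge3$, so $e\ge4$. By \eqref{eq:vanish}, evaluation at these three points is a smooth map $H\times C^3\to S^3$ at the point in question. The preimage of the small diagonal has dimension $\dim H+3-4$ there, so it cannot meet the fiber over the generic point of $H$. Thus $\Gamma$ is nodal.
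\end{proof}

\begin{lm}\label{lm:cusp}
Let $\Gamma$ be an integral rational curve of degree $e\le3$ on $S_F$ which is not immersed. Then $t(\Gamma)\le e-2$.
\end{lm}

\begin{proof}
By \eqref{eq:genus} we have $p_a(\Gamma)=1$. So $\Gamma^2=e\ge2$, and $\Gamma$ has an ordinary cusp $p$, with equation $y^2-x^3$ in formal coordinates. If $g$ is a local equation of the universal divisor in $|\Gamma|\times S$, the equations
\[
g=g_x=g_y=g_{xx}g_{yy}-g_{xy}^2=0
\]
define a closed subscheme over $k$, independent of the choice of $g$ and of coordinates. It contains $(\Gamma,p)$, so it suffices to bound its tangent space there.

Substitute $g=y^2-x^3+\epsilon h$ and $(x,y)=(\epsilon a,\epsilon b)$, where $h$ represents a tangent vector to $|\Gamma|$, and so a section of $\cO_\Gamma(\Gamma)$. The equations become
\[
h(p)=h_x(p)=0,\qquad 2b=-h_y(p),\qquad 6a=h_{xx}(p).
\]
Thus $h$ determines $a$ and $b$, and $h(s^2,s^3)$ is divisible by $s^3$. The tangent space therefore embeds in the space of sections of $\cO_{\PP^1}(e)$ with a triple zero at a given point, which has dimension $e-2$.
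\end{proof}

\subsection{The dimension bound}

\begin{pr}\label{pr:dimension}
Let $\Gamma$ be an effective divisor of degree $e\ge1$ on $S_F$ whose components are rational.
\begin{enumerate}
\item\label{it:nonint} If $\Gamma$ is not integral, then $t(\Gamma)\le e-2$. If equality holds, then either $\Gamma$ is twice a $(-1)$-curve, or $\Gamma=\Gamma_1+\Gamma_2$ with $\Gamma_1,\Gamma_2$ distinct, integral and nodal.
\item\label{it:int} If $\Gamma$ is integral, then $t(\Gamma)\le e-1$. If equality holds, then $\Gamma$ is nodal.
\end{enumerate}
\end{pr}

\begin{proof}
We use induction on $e$. For \ref{it:nonint}, write $\Gamma=\sum_{i=1}^cm_i\Gamma_i$ with $\Gamma_i$ of degree $e_i<e$. By induction,
\[
t(\Gamma)\le\sum_it(\Gamma_i)\le\sum_i(e_i-1)=e-c-\sum_i(m_i-1)e_i\le e-2 .
\]
Equality forces $t(\Gamma_i)=e_i-1$, so that each $\Gamma_i$ is nodal. It also forces either $(c,m_1,e_1)=(1,2,1)$, or $c=2$ and $m_1=m_2=1$.

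For $e\le3$, part \ref{it:int} follows from Lemmas~\ref{lm:immersed} and~\ref{lm:cusp}. Let $e\ge4$ and suppose $t:=t(\Gamma)\ge e-1$. By Lemma~\ref{lm:immersed}, it is enough to show that the normalization $f$ of $\Gamma$ is unramified.

Let $V\subset|\Gamma|$ be the closure of $\Gamma$ over $k$, a projective variety of dimension $t$. The stack of unpointed stable maps is proper, and pushforward of cycles commutes with specialization. So every member of $V$ is the image cycle of a stable map in the closure of $f$, and in particular has rational components.

Choose $t-1\ge2$ points of $S(F)$ with total transcendence degree $2(t-1)$. Each imposes one linear condition, so the members of $V_F$ through them form a complete family of positive dimension. By \ref{R2} this family has a non-integral member $\Gamma'$. As $\Gamma'$ contains the points, $2(t-1)\le t(\Gamma')+(t-1)$, whence $t(\Gamma')\ge e-2$. By \ref{it:nonint} and Lemma~\ref{lm:immersed}, $\Gamma'$ is a sum of two distinct immersed curves with no tangent branches.

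Let $f'$ be a stable map in the closure of $f$ with image cycle $\Gamma'$. It has exactly two non-contracted components. It has no contracted ones, since an unmarked contracted tree would have to meet at least three other components. So $f'$ glues the two normalizations at a pair of transverse branches, and is therefore unramified. Being unramified is an open condition, so $f$ is unramified too.
\end{proof}

\section{Stable maps and orientations}\label{sec:stable}

From now on we abbreviate $\ev_\mfS$ to $\ev:M\to Y$, so that $Y=\Sym^n_0S$. A point of $M$ is a stable map $(C,P,u)$, where $P$ is an \'etale divisor of degree $n$ in the smooth locus of $C$ that $u$ embeds in $S$. In this section $S$ may be any smooth projective family of surfaces over a noetherian ring in which $2$ is invertible.

\subsection{Admissible maps}
Put
\[
\cK=\omega_C\otimes u^*\omega_S^{-1}(-P).
\]
This line bundle has total degree $-2+d-n=-1$.

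\begin{df}
A geometric point $(C,P,u)$ of $M$ is \emph{admissible} if
\begin{enumerate}
\item $u$ is birational, meaning that it embeds a dense open subset of $C$;
\item either $C$ is smooth or $u$ is unramified;
\item $H^0(C,\cK)=H^1(C,\cK)=0$.
\end{enumerate}
\end{df}

The last condition is automatic when $C$ is smooth. So every birational map from $\PP^1$ is admissible, however singular its image. Admissibility is an open condition. Birational maps have trivial automorphism group schemes, so the admissible locus is an algebraic space. For the rest of the section, let $X$ be an open subscheme of this locus, with universal family $\pi:\cC\to X$, $P\subset\cC$, $u:\cC\to S$. Let $W$ be the zero scheme of the fiberwise derivative $du$ on the smooth locus of $\pi$.

\subsection{The double point scheme}
Let $\cH=\Hilb^2(\cC/X)$, and let $\Xi\to\cH$ be the universal subscheme of length two. The trace splits $\cO_\Xi$ as $\cO_\cH\oplus\cE$ with $\cE$ a line bundle. Multiplication $\cE^{\otimes2}\to\cO_\cH$ is a section $\delta$ of $\cE^{\otimes-2}$. In terms of a local generator $z$ of $\cE$,
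\[
\cO_\Xi=\cO_\cH[z]/(z^2-\delta).
\]

Let $\cD\subset\cH$ be the closed subscheme over which $u|_\Xi$ is constant, that is, factors through the base. Its ideal is generated by the coefficients of $z$ in the pullbacks of functions on $S$. Near a point $\xi\in\cD$, choose \'etale coordinates $x,y$ on $S$ at $u(\xi)$ and write
\[
u^*x=x_0+x_1z,\qquad u^*y=y_0+y_1z .
\]
Infinitesimal lifts along the \'etale map $(x,y)$ exist and are unique. So a deformation of the constant map $u|_\xi$ is constant as soon as its composite with $(x,y)$ is. Hence $\cD$ is defined near $\xi$ by $x_1=y_1=0$.

\begin{lm}\label{lm:double}
The scheme $\cD$ is finite and flat over $X$. The zero scheme of $\delta$ on $\cD$ is isomorphic to $W$ over $X$.
\end{lm}

\begin{proof}
An admissible map is unramified at the nodes of its domain. So a geometric point $\xi$ of $\cD$ is either a pair of distinct points or is supported at one smooth point. By birationality each fiber has only finitely many such $\xi$. Since $\cD$ is proper over $X$, it is finite.

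Near $\xi$, the scheme $\cH$ is \'etale locally $\cC\times_X\cC$ in the first case and smooth over $X$ in the second. In both cases it is flat over $X$ with Cohen--Macaulay fibers of dimension $2$. So $x_1,y_1$ is a regular sequence on the fiber, and $\cD$ is flat by \cite[Corollary to Theorem 22.5]{Mat}.

The section $\delta$ vanishes only at points of the second kind. Near such a point, let $s$ be a fiber coordinate on $\cC$. The divisors of degree two are given by $(s-s_0)^2=\delta$, where $s_0,\delta$ are fiber coordinates on $\cH$ and $z=s-s_0$. Thus $\{\delta=0\}$ is the smooth locus of $\pi$, embedded by doubling a point. Modulo $\delta$, Taylor's formula gives $x_1=(u^*x)'(s_0)$ and $y_1=(u^*y)'(s_0)$. These are the equations of $W$.
\end{proof}

\begin{df}
Taking norms along the finite flat map $\cD\to X$, put
\[
\cL=\Nm_{\cD/X}(\cE^{-1}),\qquad \mu=\Nm_{\cD/X}(\delta)\in\Gamma(X,\cL^{\otimes2}).
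\]
We call $\mu$ the \emph{mass section}.
\end{df}

The construction commutes with base change. Locally on $X$ we may trivialize $\cE|_\cD$. Then $\mu$ is the determinant of multiplication by $\delta$ on the free $\cO_X$-module $\cO_\cD$. By Lemma~\ref{lm:double}, the cokernel of this map is $\pi_*\cO_W$. Therefore
\begin{equation}\label{eq:first}
(\mu)=\Fitt(\pi_*\cO_W).
\end{equation}

\begin{lm}\label{lm:mass}
If a field-valued point $x$ of $X$ has smooth domain and nodal image, then $\langle\mu(x)\rangle$ is the product of the masses of the nodes.
\end{lm}

\begin{proof}
The geometric points of $\cD_x$ are the unordered pairs of branches at the nodes. They are reduced because the branches are transverse. So $\cD_x$ is \'etale, and $u$ identifies it with $\coprod_p\Spec k(p)$, where $p$ runs over the nodes. The fiber of $\Xi$ over $p$ is the scheme of the two branches, so $\delta(p)=D(p)$ modulo squares. Now take the norm.
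\end{proof}

\begin{ex}
Consider the local family $u(s)=(s^2,s\,h(s^2))$, where $h$ varies among monic polynomials of a fixed degree. Then $\cD$ is given by $s_0=h(\delta)=0$, so $\mu=\pm h(0)$, and $W$ is given by $s=h(0)=0$. A multiple nonzero root of $h$ produces a tacnode, but does not make $\mu$ vanish.
\end{ex}

\subsection{The different of the evaluation map}

\begin{tm}\label{tm:different}
The zero scheme of the mass section is defined by $\Fitt(\Omega_{X/Y})$. In particular, $\ev$ is \'etale at every unramified admissible map.
\end{tm}

\begin{proof}
First let $(C,P,u)$ be unramified and admissible. \'Etale locally, $u$ embeds $C$ as a Cartier divisor in $S$. By adjunction its normal bundle is $\omega_C\otimes u^*\omega_S^{-1}$. Suppose given a deformation of $(C,P,u)$ over an Artin ring, and a lift of $u(P)$ across a small extension. Compatible lifts of $(C,P,u)$ exist locally on $C$: lift the equation of the divisor, and near a marked point add a constant to make it vanish at the lifted point. These lifts have no automorphisms and form a torsor under $\cK$. As $H^1(\cK)=H^0(\cK)=0$, there is exactly one global lift. So $\ev$ is \'etale at this point. Since $W$ is empty over a neighborhood, $\mu$ is invertible there by \eqref{eq:first}, and both ideals are the unit ideal.

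It remains to consider a small affine open subset $\Spec A\subset X$ over which $\cC$ is smooth. Put
\[
\cN=\coker\big(du:T_{\cC/A}(-P)\to u^*T_S(-P)\big).
\]
By birationality $du$ is an injective map of sheaves on each fiber, so $\cN$ is flat over $A$.

Let $I$ be an $A$-module. An element of $\Hom_A(\Omega_{X/Y},I)$ is a deformation of $(\cC,P,u)$ over the square-zero extension $A\oplus I$ that keeps $u(P)$ constant. Locally on $\cC$ the deformation of $(\cC,P)$ is trivial, and the deformation of $u$ is then a section of $u^*T_S(-P)\otimes_AI$. Changes of trivialization are sections of $T_{\cC/A}(-P)\otimes_AI$, and they act freely through $du$. Hence
\[
\Hom_A(\Omega_{X/Y},I)=H^0(\cC,\cN\otimes_AI).
\]
After shrinking $\Spec A$, the theorem on cohomology and base change gives a map $\phi$ of finite free $A$-modules with
\[
H^0(\cC,\cN\otimes_AI)=\ker(\phi\otimes I),\qquad H^1(\cC,\cN\otimes_AI)=\coker(\phi\otimes I),
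\]
naturally in $I$. The matrix $\phi$ is square, since on each fiber $\chi(\cN)=(d+2-2n)-(3-n)=0$. It follows that $\Omega_{X/Y}$ is the cokernel of the transpose of $\phi$, and
\begin{equation}\label{eq:second}
\Fitt(\Omega_{X/Y})=(\det\phi)=\Fitt\big(H^1(\cC,\cN)\big).
\end{equation}

The map $v\mapsto du\wedge v$ induces $\cN\to\cK$. Its image is $\cI_W\cK$, where $\cI_W$ is the ideal of $W$, and it is an isomorphism away from $W$. Its kernel is supported on $W$, which is finite over $A$, so the kernel has no higher cohomology. The bundle $\cK$ has no cohomology on any fiber, and so none on $\cC$. Thus
\[
H^1(\cC,\cN)\cong H^1(\cC,\cI_W\cK)\cong H^0(W,\cK|_W).
\]
Locally on $\Spec A$ the line bundle $\cK|_W$ is trivial, so this module is isomorphic to $\pi_*\cO_W$. Comparing \eqref{eq:first} with \eqref{eq:second} completes the proof.
\end{proof}

\section{The degree of \texorpdfstring{$\ev$}{ev}}\label{sec:ev}

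We now assume Hypothesis~\ref{hyp}. The variety $Y$ is smooth and geometrically irreducible of dimension $2n$.

\subsection{Fibers in codimension at most one}

\begin{pr}\label{pr:fibers}
Let $y\in Y$ be a point of codimension at most $1$. Then $\ev^{-1}(y)$ is finite and consists of admissible maps. If $y$ is the generic point, each of these maps is the normalization of an integral nodal curve that is smooth at the images of the marked points.
\end{pr}

\begin{proof}
We may assume that $k$ is algebraically closed and use the notation of Section~\ref{ssec:notation}. Let $x=(C,P,u)$ be an $F$-point of the fiber, and put $\Gamma=u_*[C]$. The $n$ points $u(P)$ lie on $\Gamma$, so
\begin{equation}\label{eq:count}
2n-1\le t(u(P))\le t(\Gamma,u(P))\le t(\Gamma)+n .
\end{equation}
Hence $t(\Gamma)\ge d-2$.

A maximal connected contracted subcurve of $C$ carries at most one marked point, because the marked points have distinct images. By stability, it either meets at least three non-contracted components, or meets two and carries a marked point. So if $\Gamma$ is integral, nothing is contracted, $u$ is the normalization of $\Gamma$, and $x$ is admissible.

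Suppose that $\Gamma$ is not integral. Hypothesis~\ref{hyp} excludes twice a $(-1)$-curve and the case $(d,p_a(\Gamma))=(2,1)$. So Proposition~\ref{pr:dimension} and Lemma~\ref{lm:immersed} show that $t(\Gamma)=d-2$, and that $\Gamma=\Gamma_1+\Gamma_2$ is a sum of distinct immersed curves with no tangent branches. Equality holds throughout \eqref{eq:count}, so no point of $u(P)$ is a singular point of $\Gamma$. Hence again nothing is contracted. Thus $C=C_1\cup C_2$, and $u$ is birational and unramified.

Let $\Gamma_i$ have degree $e_i$ and contain $n_i$ of the points. Then
\[
2n-1\le t(u(P))\le t(\Gamma_i)+n_i+2(n-n_i)\le e_i-1-n_i+2n ,
\]
so $\deg\cK|_{C_i}=e_i-1-n_i\ge-1$. The two degrees add up to $-1$, so they are $0$ and $-1$. A section of $\cK$ vanishes on the component of degree $-1$, hence at the node, hence everywhere. Since $\chi(\cK)=0$, the point $x$ is admissible.

Suppose next that $t(\Gamma,u(P))\ge2n$. Then $t(\Gamma)\ge d-1$. By Proposition~\ref{pr:dimension}, $\Gamma$ is integral and nodal, and the last inequality of \eqref{eq:count} is an equality. So the points $u(P)$ are smooth points of $\Gamma$. This proves the statement about the generic fiber. It also shows, by Theorem~\ref{tm:different}, that $\ev$ is \'etale at every such $x$.

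Finally, if the fiber had positive dimension, we could choose $x$ with $t(x)>t(u(P))$. A birational stable map is determined by $\Gamma$ and $u(P)$ up to finitely many choices, so $t(\Gamma,u(P))=t(x)\ge2n$. Then $\ev$ is \'etale at $x$, which contradicts $t(x)>t(u(P))$.
\end{proof}

\subsection{Orientation away from codimension two}\label{ssec:orient}

\begin{proof}[Proof of Theorem~\ref{thm:deg}\ref{it:or}--\ref{it:conn}]
The points of $M$ that are not admissible, or at which $\ev$ is not quasi-finite, form a closed set. Let $U\subset Y$ be the complement of its image, which is open because $\ev$ is proper. By Proposition~\ref{pr:fibers}, $Y\setminus U$ has codimension at least $2$. The algebraic space $X=\ev^{-1}(U)$ is proper and quasi-finite over $U$, so it is a finite $U$-scheme.

We claim that $X$ is lci over $k$ of pure dimension $2n$, which may be checked over $\bar k$. At an unramified map this holds because $\ev$ is \'etale. At any other point the domain is $\PP^1$. Near such a point, $X$ is the target of a smooth surjection of relative dimension $3$ from an open subset of $\Hom(\PP^1,S)\times(\PP^1)^n$. Since $\dim X\le2n$, the scheme $\Hom(\PP^1,S)$ has dimension at most $n+3=d+2$ there. The claim follows from \ref{R1}.

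So $X\to U$ is a finite map from an lci scheme to a smooth scheme of the same pure dimension. It is therefore lci, and it is flat by \cite[Theorem 23.1]{Mat}. By Proposition~\ref{pr:fibers} and Theorem~\ref{tm:different}, it is \'etale over the generic point. Theorem~\ref{tm:different} and Lemma~\ref{lm:degree} now give a unique orientation
\[
\rho:\omega_{\ev}\to\cL^{\otimes2},\qquad\rho(\tau_{\ev})=\mu .
\]
Its pullback along $q_\sigma$ orients $\ev_\sigma$ over $q_\sigma^{-1}(U)$. The complement of this set in $(S^n)_\sigma$ has codimension at least $2$, because $q_\sigma$ is \'etale and the diagonals have codimension $2$. This proves \ref{it:or}.

By \ref{G1}, the two degrees extend uniquely to sections of $\sGW$ over $Y$ and over $(S^n)_\sigma$. They are compatible with $q_\sigma$ by construction. With \eqref{eq:pi0} this proves \ref{it:sec}, and Lemma~\ref{lm:constant} gives \ref{it:conn}.
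\end{proof}

\subsection{Pseudo-orientations}\label{ssec:pseudo}
In~\cite{KLSW}, two orientations over dense open subsets of the target are \emph{equivalent} if they are isomorphic over a smaller dense open subset. An equivalence class is a \emph{pseudo-orientation} if some representative admits lifting data. Such data consist of:
\begin{itemize}
\item a discrete valuation ring $\Lambda$ with residue field $k$, and a smooth lift $\widetilde Y$ of the target over $\Lambda$;
\item an open subset $\widetilde U\subset\widetilde Y$ that meets the special fiber densely, and whose complement has codimension at least $2$ in the generic fiber;
\item a lift of the oriented map to a proper, generically finite, oriented lci morphism $\widetilde X\to\widetilde U$.
\end{itemize}
By a convention of that paper, the sources must have integral connected components. Without this convention, the constant lift of $X\to U$ over a power series ring would suffice. To respect it, we apply Section~\ref{sec:stable} once more.

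\begin{proof}[Proof of Theorem~\ref{thm:deg}\ref{it:pseudo}]
Let $\Lambda$ be a complete discrete valuation ring with residue field $k$ and fraction field of characteristic zero. A del Pezzo surface has $H^2(T_S)=H^2(\cO_S)=0$. So $S$ lifts to a smooth projective $\Lambda$-scheme, and $D$ lifts with it \cite[Expos\'e III, \S7]{SGA1}. The generic fiber satisfies Hypothesis~\ref{hyp}, since the excluded classes specialize to excluded classes. Let $\widetilde M\to\widetilde Y$ be the evaluation map of the lift. Let $\widetilde U$ be the largest open subset of $\widetilde Y$ over which all maps are admissible, all fibers are finite, and $\widetilde M$ is smooth over $\Lambda$ of relative dimension $2n$.

By Proposition~\ref{pr:fibers} and Theorem~\ref{tm:different}, $\widetilde U$ contains the generic point of the special fiber. It also contains the points of codimension at most $1$ in the generic fiber. Indeed, by the same two results, only smoothness at a ramified birational map $u:\PP^1\to S$ remains to be checked. Its image $\Gamma$ is singular, so $d\ge3$ by Hypothesis~\ref{hyp} and Section~\ref{ssec:notation}. Then $t(\Gamma)\ge1$ by \eqref{eq:count}, so $u$ is the generic member of a family of rational curves covering the surface. In characteristic zero this implies that $u^*T_S$ is globally generated \cite[II.3.10, II.3.11]{Kol}, and \ref{R1} gives smoothness.

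The preimage $\widetilde X$ of $\widetilde U$ and its special fiber are regular, so their connected components are integral. The map $\widetilde X\to\widetilde U$ is finite, flat, lci and generically \'etale. Theorem~\ref{tm:different} and Lemma~\ref{lm:degree} orient it. This orientation lifts $\rho$, because the trace and the mass section commute with base change. So we have lifting data for $\ev_\mfS$. For $\ev_\sigma$, lift each $L_i$ to a finite \'etale $\Lambda$-algebra and pull back.

Finally, on the nodal locus the double point orientation of~\cite{KLSW} is defined by sending the Jacobian to the discriminant of the scheme of ordered double points. This scheme is $\Xi|_\cD$. Its trace form is the orthogonal sum of $\Tr_{\cD/X}\langle2\rangle$ and $\Tr_{\cD/X}\langle2\delta\rangle$, so its discriminant is $\mu$ times the square of a unit. The two orientations are therefore isomorphic over the generic point of the target, and hence equivalent.
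\end{proof}

\section{Enumerative interpretation}\label{sec:enum}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Let $U$ be as in Section~\ref{ssec:orient}. The description of the generic fiber in Proposition~\ref{pr:fibers} is a constructible condition, so it holds for all fibers over a dense open subset $U_0\subset U$. By Theorem~\ref{tm:different}, $\ev$ is finite \'etale over $U_0$.

Let $y\in U_0(E)$. Every rational curve of class $D$ over $\bar E$ through the points $y$ is the image of a point of $\ev^{-1}(y)(\bar E)$, obtained by normalizing the curve and lifting the points. The lift is unique, because the curve is smooth at these points. This bijection between curves and stable maps commutes with automorphisms of $\bar E$ over $E$, and $\ev^{-1}(y)$ is \'etale over $E$. So the curves are finite in number and nodal, and their fields of definition are the residue fields of $\ev^{-1}(y)$. Lemmas~\ref{lm:degree} and~\ref{lm:mass} give
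\[
\underline N^\mfS_{S,D}(y)=\sum_{u\in\ev^{-1}(y)}\Tr_{k(u)/E}\langle\mu(u)\rangle=\sum_{u\in\ev^{-1}(y)}\Tr_{k(u)/E}\prod_{p\text{ node of }u}\mass(p).
\]
Put $U_\sigma=q_\sigma^{-1}(U_0)$. The formula for $\underline N_{S,D,\sigma}(p_*)$ follows from Theorem~\ref{thm:deg}\ref{it:sec} with $y=q_\sigma(p_*)$.

If $S$ is $k$-rational, it has a dense open subset isomorphic to an open subset of $\A^2_k$. By restriction of scalars, $(S^n)_\sigma$ has a dense open subset isomorphic to an open subset of $\A^{2n}_k$. When $k$ is infinite, its $k$-points are therefore dense, and some of them lie in $U_\sigma$.
\end{proof}

\end{document}
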